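# Rising Thresholds for Forecasting Competitions: Exact Truthfulness with Logarithmically Many Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many forecasting and machine learning contests award a single prize, which gives contestants a reason to distort their predictions. The known exactly truthful way to choose a winner needs order $n\log n$ events to find a nearly best forecaster among $n$. If small distortions are tolerated, order $\log n$ events suffice. Does exact truthfulness really cost an exponential factor? We show that it does not. We give a mechanism in which truthful reporting is a strictly dominant strategy and which, for every fixed confidence level, selects an $\epsilon$-optimal forecaster from $O(\log n/\epsilon^2)$ events. This is optimal even when incentives are ignored. The mechanism keeps a threshold that rises when it is beaten, and the threshold each forecaster faces is learned from her competitors.

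## 1 Introduction

Forecasting tournaments and machine learning challenges collect probabilistic predictions on a list of events, observe the outcomes, and name a winner. The organizer wants honest predictions, and wants the prize to go to one of the most accurate contestants.

The usual rule gives the prize to the highest total score. Even with a proper scoring rule, this is not truthful. A contestant cares only about finishing first, so she can gain by taking risks that lower her expected score (Lichtendahl and Winkler, 2007).

Witkowski et al. (2018, 2023) removed this incentive with the Event Lotteries Forecasting mechanism (ELF). Frongillo et al. (2021) then showed that ELF needs order $n\log n$ events with $n$ forecasters. They also showed that multiplicative weights needs only $O(\log n/\epsilon^2)$ events, the best possible number, but is only approximately truthful. Their work leaves open whether an exactly truthful mechanism can reach this rate. We know of no earlier one that uses even $o(n)$ events.

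We answer this question affirmatively. More precisely, our mechanism is strictly truthful in the model of Frongillo et al. With probability at least $1-\delta$, it selects a forecaster whose accuracy is within $\epsilon$ of the best, using

$$O\!\left(\min\Big\{\frac1\epsilon,\ \log\frac1\delta\Big\}\cdot\frac{\log(n/\delta)}{\epsilon^2}\right)$$

events. Every mechanism needs $\Omega(\log(n/\delta)/\epsilon^2)$ events, so the bound is tight whenever $\epsilon$ or $\delta$ is fixed. When both tend to zero, the first factor remains, and we do not know whether it is necessary.

The general aim of letting rivals set an agent's terms comes from the threshold mechanism of Kanoria and Nazerzadeh (2020) for repeated auctions. There, the reserve price stays put until a bid crosses a threshold, and then it rises for good. A bidder has little reason to hide her value, because a competitor would soon trigger the same increase. The seller can therefore learn from bids while the terms each bidder faces are, in effect, set by her rivals. This yields approximate incentive compatibility.

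We also use a rising threshold, but remove a forecaster's influence on her own threshold entirely. Forecasters challenge the current threshold in a random order. The first to pass becomes the incumbent, and her score sets a higher threshold for those after her. Raising the threshold can then only help her.

One difficulty remains. To use few events, many forecasters must be tested on the same ones. A forecaster gets her turn only if her predecessors fail, so she would like to bet on the outcomes in which they do. The mechanism makes this adjustment on her behalf. We show that the adjustment is small, and that it never depends on the report of a later forecaster, who could otherwise manipulate it.

We also treat the more demanding model of Witkowski et al. (2023), in which a forecaster may believe that her rivals' reports are informative about the outcomes. There we obtain exact truthfulness with $O(\log^2 n/\epsilon^2)$ events for fixed $\delta$.

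### 1.1 Related Work

The closest work is that of Witkowski et al. (2018, 2023) and Frongillo et al. (2021). From the former we take the use of scores as probabilities of winning points. From the latter we take the model. Our Lemma 2 adapts their argument that an exponentially weighted contest has nearly truthful best responses.

Later work on competitions studies approximate truthfulness with correlated events (Frongillo et al., 2023) and under the highest-score rule (Monroe et al., 2025). In online learning with strategic experts, Freeman et al. (2020) treat myopic experts. Komiyama et al. (2025) obtain exact truthfulness for non-myopic experts by building on ELF, with regret that is polynomial in the number of experts.

Several of our ingredients are standard. Optimizing on an agent's behalf is the revelation principle (Myerson, 1981). Learning a threshold from agents who cannot win is familiar from random sampling auctions (Goldberg et al., 2006) and secretary auctions (Hajiaghayi et al., 2004). A single incumbent facing a stream of challengers appears in the permutation mechanism of Fischer and Klimm (2015) and in streaming best-arm identification (Assadi and Wang, 2020). Requiring improvement by a margin is the rule of the Ladder leaderboard (Blum and Hardt, 2015).

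*Organization.* Section 2 gives the model and Section 3 the mechanism. Section 4 explains why the mechanism is truthful, and Section 5 treats the more demanding belief model. Longer proofs are in the appendix.

## 2 Model and Preliminaries

There are $n\ge2$ forecasters and $m$ events. The outcomes $y_t\in\{0,1\}$ are independent, with $\Pr(y_t=1)=\theta_t$. Forecaster $i$ submits a report $r_i\in[0,1]^m$ before any outcome is known. A *mechanism* maps the reports and outcomes to a probability distribution over forecasters, from which the winner is drawn.

*Information Structure.* The organizer does not know $\theta$. Forecaster $i$ believes that the events are independent with probabilities $p_i\in[0,1]^m$, and she maximizes her probability of winning. We write $y\sim p$ for independent outcomes with probabilities $p$. The *accuracy* of forecaster $i$ is

$$a_i=1-\frac1m\sum_{t=1}^m(p_{it}-\theta_t)^2 .$$

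She is *$\epsilon$-optimal* if $a_i\ge\max_j a_j-\epsilon$.

**Definition 1 (Truthfulness).** A mechanism is *truthful* if, for every $i$, every $p_i$ and all reports of the others, the report $r_i=p_i$ maximizes $i$'s probability of winning when $y\sim p_i$. It is *strictly truthful* if this maximizer is always unique.

**Definition 2 (Accuracy).** A mechanism is *$(\epsilon,\delta)$-accurate* if, for all $\theta$ and all beliefs, the winner under truthful reports is $\epsilon$-optimal with probability at least $1-\delta$.

We use the quadratic score $S(r,y)=1-(r-y)^2\in[0,1]$. For a single event,

$$\mathbb E_{y\sim p}\,S(r,y)=1-(r-p)^2-p(1-p).\tag{1}$$

For a set $B$ of events, let $\sigma_i(B)$ be the average of $S(r_{it},y_t)$ over $t\in B$. Let $\sigma_i$ be the average over all events. By (1), under truthful reports $\mathbb E_{y\sim\theta}\,\sigma_i$ equals $a_i$ minus a constant that does not depend on $i$.

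The *additive lottery* (Kilgour and Gerchak, 2004; Witkowski et al., 2018) selects $i$ with probability

$$\frac1n+\frac1n\Big(\sigma_i-\frac1{n-1}\sum_{j\ne i}\sigma_j\Big).$$

These numbers are nonnegative and sum to one, and the lottery is strictly truthful by (1). Mixing it with positive probability into a truthful mechanism therefore gives a strictly truthful one.

We use two results of Hoeffding (1963).

- The average of $k$ variables in $[0,1]$ deviates from its mean by more than $\eta$ with probability at most $2e^{-2\eta^2k}$. This holds if the variables are independent, and also if they are sampled without replacement from a finite list.
- A mean-zero variable $Y$ confined to an interval of length $\ell$ satisfies $\mathbb E\,e^Y\le e^{\ell^2/8}$.

### Benchmarks

Our baseline is ELF, which is $(\epsilon,\delta)$-accurate with $O(n\log(n/\delta)/\epsilon^2)$ events and needs $\Omega(n\log n)$ (Frongillo et al., 2021). Our target is the number of events needed when all beliefs are public. The same authors give a lower bound of order $\log n/\epsilon^2$ for that case. For completeness, the appendix proves the following version.

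**Lemma 1 (Lower bound).** *Let $\epsilon\le1/80$ and $\delta\le1/16$. Every $(\epsilon,\delta)$-accurate mechanism, truthful or not, has $m\ge\ln(n/\delta)/(400\epsilon^2)$.*

## 3 The Rising Threshold Mechanism

The mechanism repeats a procedure that we call a challenge. Fix $\eta\in(0,1/2)$. Let $h=\lceil4/\eta\rceil$ and $Z=\{0,1/h,2/h,\dots,1\}$.

A **challenge** consists of a block $T$ of $k$ events, a threshold $b\in\mathbb R$, and an ordered list of entrants. The *weight* of a forecast $z\in[0,1]^T$ at outcome $y$ is

$$w(z,y)=\exp\Big(\eta\sum_{t\in T}\big(S(z_t,y_t)-b\big)\Big).$$

We assign each entrant $j$, in order, a *proxy* $z_j\in Z^T$. Let $W_{<j}(y)$ be the total weight of the proxies of the entrants before $j$, and define

$$P_j(z,y)=\frac1{1+W_{<j}(y)}-\frac1{1+W_{<j}(y)+w(z,y)}.\tag{2}$$

The proxy $z_j$ maximizes $\mathbb E_{y\sim r_j}P_j(z,y)$ over $z\in Z^T$, with ties broken lexicographically. Proxies do not depend on the realized outcomes in $T$.

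At most one entrant *passes*. At outcome $y$, entrant $j$ passes with probability $P_j(z_j,y)$. Nobody passes with probability $1/(1+W(y))$, where $W$ is the total weight of all proxies. These probabilities sum to one because (2) telescopes.

A single challenge already has the right incentives.

**Proposition 1.** *In a challenge, the probability that $j$ passes does not depend on the reports of later entrants. Under her own belief, it is maximized by her truthful report.*

*Proof.* By induction along the list, $W_{<j}$ depends only on the reports of entrants before $j$. Whatever $j$ reports, she passes with probability $\mathbb E_{y\sim p_j}P_j(z,y)$ for some $z\in Z^T$. If she reports $p_j$, the mechanism chooses a $z$ that maximizes this quantity. □

**Example 1.** Proxies cannot be replaced by the reports themselves. Suppose there is one event, the first entrant reports $1$, and the second believes that the probability is $1/2$. Then $W_{<2}(1)>W_{<2}(0)$. At $z=1/2$ the second entrant has the same weight under both outcomes, but extra weight is worth more to her when $y=0$. She would gain by reporting slightly less than $1/2$.

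The **rising threshold mechanism** $\mathcal M(\eta,k,L,\gamma)$, where $\gamma\in(0,1)$, requires $m\ge2Lk$ events and runs as follows.

1. Order the forecasters uniformly at random and label them $1,\dots,n$. The first $s=\lfloor\gamma n\rfloor$ form the *sample* and cannot win. Independently, draw disjoint blocks $U_1,T_1,\dots,U_L,T_L$ of $k$ events each, uniformly at random.

2. In round $1$, set $b_1=\max_{j\le s}\sigma_j(U_1)-5\eta$, where an empty maximum is $0$. Run a challenge on $T_1$ with threshold $b_1$ and entrants $s+1,\dots,n$. The entrant who passes becomes the *incumbent*. If nobody passes, forecaster $n$ becomes the incumbent.

3. In each round $e=2,\dots,L$, let $c$ be the incumbent. For each $t\in U_e$, independently give her a point with probability $S(r_{ct},y_t)$. If she receives $X$ points, set
$$b_e=4\eta\left\lfloor\frac{X}{4\eta k}\right\rfloor+12\eta .$$
Run a challenge on $T_e$ with threshold $b_e$ and entrants $c+1,\dots,n$. If nobody passes, stop and declare $c$ the winner. Otherwise the entrant who passes becomes the incumbent.

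4. If round $L$ ends without a winner, the incumbent wins.

**Theorem 1.** *Let $\epsilon,\delta\in(0,1/2]$. Define $\eta=\epsilon/20$, $\gamma=\delta/4$, and*

$$L=1+\min\left\{\Big\lceil\frac1{2\eta}\Big\rceil,\ 8\Big\lceil\log_2\frac2{\gamma^2}\Big\rceil\right\},\qquad k=\left\lceil\frac1{\eta^2}\ln\frac{10nL}{\gamma}\right\rceil .$$

*Run the additive lottery with probability $\gamma$, and $\mathcal M(\eta,k,L,\gamma)$ otherwise. For every $m\ge2Lk$, this mechanism is strictly truthful and $(\epsilon,\delta)$-accurate.*

The quantity $2Lk$ is the bound stated in the introduction. Together with Lemma 1, it gives the optimal rate.

**Corollary 1.** *For $\epsilon\le1/80$ and $\delta\le1/16$, the least number of events that admits a strictly truthful, $(\epsilon,\delta)$-accurate mechanism is $\Theta(\log n/\epsilon^2)$ when $\delta$ is fixed, and $\Theta(\log(n/\delta))$ when $\epsilon$ is fixed.*

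The mechanism is economical because only a change of incumbent uses up fresh events. Every unsuccessful challenger in a round shares the same block. The sample starts the threshold near the top $\gamma$ fraction of the field, and few changes of incumbent are needed from there.

## 4 Incentive Compatibility

A forecaster's report matters to her twice: when she challenges, and when she sets the threshold as incumbent. Proposition 1 covers the first use. For the second, we need a higher threshold to protect the incumbent. This is not automatic, because her successors' proxies change with the threshold. The next lemma limits that change.

**Lemma 2 (Proxies stay close).** *In every challenge, $|z_{jt}-r_{jt}|\le\eta$ for all entrants $j$ and events $t$. Hence, at every outcome, the average score of $z_j$ on $T$ is within $2\eta$ of $\sigma_j(T)$.*

The bound does not depend on the number of entrants. Flipping one outcome changes every weight by a factor of at most $e^\eta$, so it changes their sum by at most the same factor.

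**Lemma 3 (Monotonicity).** *Fix the block, the entrants, their reports and the outcomes. Raising the threshold by at least $4\eta$ cannot decrease the probability that nobody passes.*

Thresholds after round 1 are multiples of $4\eta$, so Lemma 3 applies to any two distinct ones. The incumbent therefore wants as many points as possible, and by (1) she maximizes her chance of each point by reporting truthfully.

**Theorem 2.** *The mechanism $\mathcal M(\eta,k,L,\gamma)$ is truthful for all parameter values. It remains truthful if the order and the blocks are announced in advance.*

## 5 The Split-Event Mechanism

Definition 1 holds the rivals' reports fixed. Witkowski et al. (2023) allow forecaster $i$ to hold a joint belief about the outcomes and the other reports. Their *belief independence* condition requires only that the pairs $(y_t,(r_{jt})_{j\ne i})$ be independent across $t$. Call a mechanism *robustly truthful* if, under every such belief, her unique best report is her vector of marginal probabilities $p_{it}=\Pr(y_t=1)$.

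Proxies do not achieve this, since the mechanism does not learn the joint belief. We can still let rivals set each forecaster's threshold, provided that they do so on events that are not used to score her.

The **split-event mechanism** has a parameter $\gamma$. Let $\lambda=\sqrt{\gamma/(3m)}$. Choose a default forecaster uniformly at random, ignore her report, and let $N'$ be the set of the others. Let $A$ contain each event independently with probability $1/2$.

For $i\in N'$, let $X_i$ count her points when each $t\in A$ independently awards one with probability $S(r_{it},y_t)$. Her threshold is

$$\Theta_i=\sum_{j\in N'\setminus\{i\}}\exp\Big(2\lambda\sum_{t\notin A}S(r_{jt},y_t)\Big).$$

She wins with probability

$$x_i=e^{-2\lambda^2m}\;\mathbb E\left[\frac{e^{2\lambda X_i}}{e^{2\lambda X_i}+\Theta_i}\right],\tag{3}$$

where the expectation is over $A$ and the points. The default forecaster receives the remaining probability. We show in the appendix that this remainder lies in $[0,\gamma]$.

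**Theorem 3.** *Let $\epsilon,\delta\in(0,1/2]$, $\gamma=\delta/5$ and $n\ge1/\gamma$. Run the additive lottery with probability $\gamma$, and the split-event mechanism otherwise. This mechanism is robustly truthful. It is $(\epsilon,\delta)$-accurate whenever*

$$m\ge\frac{60\ln^2(5n/\delta)}{\delta\,\epsilon^2}.$$

For $n<5/\delta$, ELF already needs only $O(\log(n/\delta)/(\delta\epsilon^2))$ events.

## 6 Discussion

**Arbitrary outcomes.** The proof of Theorem 1 uses the distribution of the outcomes only in its last step. For every fixed outcome vector, with probability at least $1-\delta$, the winner's realized average score is within $\epsilon$ of the highest. Accuracy therefore extends to dependent events whenever the average scores concentrate. Truthfulness does require that forecasters regard the events as independent.

**Computation.** A proxy can be found by enumerating $(h+1)^k$ forecasts and $2^k$ outcomes. For fixed $\epsilon$ and $\delta$, the whole mechanism thus takes a number of real arithmetic operations that is polynomial in $n$ and $m$. The degree of the polynomial is large, as are the constants in Theorem 1. Our results concern rates, and we do not claim an improvement over ELF for small contests.

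## 7 Conclusion

At any fixed confidence level, exact truthfulness costs only a constant factor in the number of events needed to select a good forecaster. The mechanism learns a threshold from the contestants' reports, and no contestant can affect the threshold that she has to beat.

Three questions remain. Can the factor $\min\{1/\epsilon,\log(1/\delta)\}$ be removed? Is $O(\log n)$ attainable under robust truthfulness? Does a similar improvement hold in online learning, where forecasters see earlier outcomes before they report?

## References

- S. Assadi and C. Wang. Exploration with limited memory: Streaming algorithms for coin tossing, noisy comparisons, and multi-armed bandits. *STOC*, 2020.
- A. Blum and M. Hardt. The Ladder: A reliable leaderboard for machine learning competitions. *ICML*, 2015.
- F. Fischer and M. Klimm. Optimal impartial selection. *SIAM Journal on Computing*, 2015.
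- R. Freeman, D. Pennock, C. Podimata, and J. W. Vaughan. No-regret and incentive-compatible online learning. *ICML*, 2020.
- R. Frongillo, R. Gomez, A. Thilagar, and B. Waggoner. Efficient competitions and online learning with strategic forecasters. *EC*, 2021.
- R. Frongillo, M. Lladser, A. Thilagar, and B. Waggoner. Forecasting competitions with correlated events. Preprint, 2023.
- A. Goldberg, J. Hartline, A. Karlin, M. Saks, and A. Wright. Competitive auctions. *Games and Economic Behavior*, 2006.
- M. Hajiaghayi, R. Kleinberg, and D. Parkes. Adaptive limited-supply online auctions. *EC*, 2004.
- W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association*, 1963.
- Y. Kanoria and H. Nazerzadeh. Dynamic reserve prices for repeated auctions: Learning from bids. arXiv:2002.07331, 2020. Abstract in *WINE*, 2014.
- D. M. Kilgour and Y. Gerchak. Elicitation of probabilities using competitive scoring rules. *Decision Analysis*, 2004.
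- J. Komiyama, N. Mehta, and A. Mortazavi. No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts. Preprint, 2025.
- K. Lichtendahl and R. Winkler. Probability elicitation, scoring rules, and competition among forecasters. *Management Science*, 2007.
- M. Monroe, A. Thilagar, M. Hsu, and R. Frongillo. Hedging and approximate truthfulness in traditional forecasting competitions. *AAAI*, 2025.
- R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 1981.
- J. Witkowski, R. Freeman, J. W. Vaughan, D. Pennock, and A. Krause. Incentive-compatible forecasting competitions. *AAAI*, 2018; *Management Science*, 2023.

## A Proof of Theorem 1

Strict truthfulness follows from Theorem 2 and the additive lottery. For accuracy, assume truthful reports.

Call an entrant *skipped* in a challenge if she precedes the entrant who passes, or if nobody passes. We use the following lemma, proved in Appendix D.

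**Lemma 4.** *Fix the outcomes and a challenge in which $|\sigma_j(T)-\sigma_j|\le\eta$ for every entrant $j$. With probability at least $1-(n+1)e^{-\eta^2k}$, both of the following hold:*

- *if $j$ passes, then $\sigma_j>b-4\eta$;*
- *if $j$ is skipped, then $\sigma_j<b+4\eta$.*

**The good event.** Consider these conditions.

1. Every $\sigma_j$ is within $\eta$ of its mean under $y\sim\theta$.
2. For every forecaster $j$ and each of the $2L$ blocks $B$, $|\sigma_j(B)-\sigma_j|\le\eta$.
3. In every round $e\ge2$ that is played, $|X/k-\sigma_c(U_e)|\le\eta$.
4. The conclusions of Lemma 4 hold in every challenge that is played.

Given $y$, each block is a uniformly random set of $k$ events. Hoeffding's inequality therefore applies to conditions 1–3. Lemma 4 applies to condition 4, conditionally on condition 2 and the earlier rounds. The probability that some condition fails is at most

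$$(2n+4nL+2L)\,e^{-2\eta^2k}+L(n+1)\,e^{-\eta^2k}\le10nL\,e^{-\eta^2k}\le\gamma .$$

Given $y$, rank the forecasters by $\sigma_j$, breaking ties by a rule that does not depend on the random order. Call position $j$ a *record* if its forecaster outranks all earlier ones. Let $J=\lceil\log_2(2/\gamma^2)\rceil$. We add two more conditions.

5. The top-ranked forecaster is not in the sample.
6. The number $Q$ of records in positions $s+1,\dots,n$ is less than $J$.

Condition 5 fails with probability $s/n\le\gamma$. In a uniformly random order, the positions are records independently, position $j$ with probability $1/j$. Hence

$$\mathbb E\,2^Q=\prod_{j=s+1}^n\Big(1+\frac1j\Big)=\frac{n+1}{s+1}\le\frac2\gamma .$$

By Markov's inequality, condition 6 fails with probability at most $\gamma$. The additive lottery is used with probability $\gamma$. So with probability at least $1-4\gamma=1-\delta$, the mechanism $\mathcal M$ is run and conditions 1–6 hold. Assume this from now on.

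**The first round.** Let $c_1<c_2<\cdots$ be the successive incumbents, and let $M(j)=\max_{l\le j}\sigma_l$, with $M(0)=0$. By condition 2,

$$M(s)-6\eta\le b_1\le M(s)-4\eta .$$

The top-ranked forecaster is an entrant and has score at least $M(s)\ge b_1+4\eta$. She is therefore not skipped, so somebody passes. By condition 4, $\sigma_{c_1}>M(s)-10\eta$, and every skipped entrant has score below $M(s)$. Thus $M(c_1)\le\sigma_{c_1}+10\eta$.

**Later rounds.** Suppose $c$ is the incumbent at the start of round $e\ge2$. Conditions 2 and 3 give $|X/k-\sigma_c|\le2\eta$, so

$$\sigma_c+6\eta<b_e\le\sigma_c+14\eta .$$

By condition 4,

$$\sigma_j>\sigma_c+2\eta\ \text{ if $j$ passes},\qquad \sigma_j<\sigma_c+18\eta\ \text{ if $j$ is skipped}.\tag{4}$$

We claim that every incumbent satisfies

$$M(c_e)\le\sigma_{c_e}+16\eta .\tag{5}$$

This holds for $e=1$. If it holds for $e$, then (4) gives

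$$M(c_{e+1})\le\max\{\sigma_{c_e}+18\eta,\ \sigma_{c_{e+1}}\}\le\sigma_{c_{e+1}}+16\eta .$$

**There are fewer than $L$ incumbents.** Suppose that $c_L$ exists. There are two cases, according to which term attains the minimum in the definition of $L$.

If $L=1+\lceil1/(2\eta)\rceil$, then (4) gives $\sigma_{c_L}>\sigma_{c_1}+1$. This is impossible, since scores lie in $[0,1]$.

Otherwise $L=1+8J$. By (4) and (5), for $e\le L-8$,

$$\sigma_{c_{e+8}}>\sigma_{c_e}+16\eta\ge M(c_e).$$

So each of the $J$ disjoint intervals $(c_1,c_9],(c_9,c_{17}],\dots,(c_{L-8},c_L]$ contains a record. This contradicts condition 6.

**The winner.** It follows that the mechanism stops at a challenge in which nobody passes. Let $c$ be the winner. Inequality (5) covers the forecasters before her, and (4) covers those after her. Hence $\sigma_j\le\sigma_c+18\eta$ for every $j$. Condition 1 now gives $a_j\le a_c+20\eta=a_c+\epsilon$ for every $j$. □

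## B Proof of Theorem 2

Fix the order, the blocks, a forecaster $i$, her belief $p_i$, and the other reports. All probabilities are taken with $y\sim p_i$. If $i\le s$, she never wins, so assume $i>s$.

The *state* of round $e$ is the pair $(c,b)$ consisting of the incumbent and the threshold, with $c=s$ in round 1. There are finitely many states. To win, $i$ must become the incumbent in some round $e$ whose state has $c<i$, and then must not be displaced. She can become the incumbent at most once. Her probability of winning is therefore

$$\sum_{e=1}^{L}\ \sum_{(c,b):\,c<i}\alpha_e(c,b)\,\beta_e(c,b)\,\nu_e .\tag{6}$$

The three factors are as follows.

- $\alpha_e(c,b)$ is the probability that round $e$ is played in state $(c,b)$.
- $\beta_e(c,b)$ is the probability that $i$ becomes the incumbent in that state.
- $\nu_e$ is the probability that nobody passes in round $e+1$ when $i$ is the incumbent, with $\nu_L=1$.

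The factorization is valid because the three stages use disjoint events, which are independent under $p_i$. The first uses $U_1,\dots,U_e$ and $T_1,\dots,T_{e-1}$. The second uses $T_e$. The third uses $U_{e+1}$ and $T_{e+1}$.

All factors are nonnegative, so it suffices to show that $r_i=p_i$ maximizes each of them.

**The first factor.** On any path to a state with $c<i$, every incumbent precedes $i$. In particular, none of them is forecaster $n$, so the fallback in round 1 was not used. The thresholds on the path are computed from the reports of the sample and of these incumbents. By Proposition 1, the probability that each incumbent passed does not depend on $r_i$. Hence $\alpha_e(c,b)$ does not depend on $r_i$.

**The second factor.** By Proposition 1, truthful reporting maximizes $\beta_e(c,b)$. The only case not covered is $e=1$ and $i=n$. There $\beta_1=\mathbb E[1/(1+W_{<n}(y))]$, which does not depend on $r_n$.

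**The third factor.** Let $e<L$. Let $V(x)$ be the probability that nobody passes in round $e+1$ when $i$ is the incumbent and has received $x$ points. The entrants are $i+1,\dots,n$, and their proxies depend only on their own reports and on the threshold. So the function $V$ does not depend on $r_i$.

The threshold is a nondecreasing function of $x$ whose values are multiples of $4\eta$. By Lemma 3, $V$ is nondecreasing.

We have $\nu_e=\mathbb E\,V(X)$. Here $X$ is a sum of independent Bernoulli variables, one for each $t\in U_{e+1}$, with success probabilities

$$1-(r_{it}-p_{it})^2-p_{it}(1-p_{it}).$$

Truthful reporting maximizes all of these probabilities at once. It therefore maximizes $X$ in the sense of stochastic dominance, and so maximizes $\nu_e$. □

## C Proof of Theorem 3

**Feasibility.** Fix the reports, the outcomes and the default forecaster. For $j\in N'$, let

$$\pi_j=\frac{e^{\lambda m\sigma_j}}{\sum_{l\in N'}e^{\lambda m\sigma_l}} .$$

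Fix $i\in N'$, and define

$$\xi_i=2\lambda X_i-\lambda m\sigma_i,\qquad \xi_j=2\lambda\sum_{t\notin A}S(r_{jt},y_t)-\lambda m\sigma_j\quad(j\ne i).$$

The fraction in (3) equals $\pi_iD$, where $D=e^{\xi_i}/\sum_j\pi_je^{\xi_j}$.

The vector $\xi$ is a sum of $m$ independent mean-zero vectors, one for each event. Each coordinate of each summand ranges over an interval of length at most $2\lambda$. Jensen's inequality and Hoeffding's bound on exponential moments give

$$\mathbb E\,D\le\mathbb E\exp\Big(\xi_i-\sum_j\pi_j\xi_j\Big)\le e^{m(4\lambda)^2/8}=e^{2\lambda^2m}.$$

In the other direction,

$$\ln\mathbb E\,D\ \ge\ \mathbb E\ln D\ \ge\ -\ln\sum_j\pi_j\,\mathbb E\,e^{\xi_j}\ \ge\ -\lambda^2m/2 .$$

Consequently

$$e^{-5\lambda^2m/2}\,\pi_i\le x_i\le\pi_i .\tag{7}$$

Summing over $i$ shows that the default forecaster's probability lies between $0$ and $5\lambda^2m/2\le\gamma$.

**Truthfulness.** The default forecaster's probability does not depend on her report. For $i\in N'$, condition on $A$. Her points depend on the outcomes in $A$, while $\Theta_i$ depends on the outcomes and rival reports outside $A$. Under belief independence, the points are independent of each other and of $\Theta_i$.

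The fraction in (3) is nondecreasing in $X_i$, and by (1) the truthful report maximizes the probability of every point. It is therefore a best report. The additive lottery makes it the unique best report, since her own report enters that lottery only through $\mathbb E\,\sigma_i$.

**Accuracy.** Each of the following has probability at most $\gamma$.

1. The additive lottery is used.
2. A fixed most accurate forecaster is chosen as the default. This has probability $1/n$.
3. The default forecaster wins.
4. Some $\sigma_j$ is more than $\epsilon/4$ from its mean. This has probability at most $2ne^{-m\epsilon^2/8}\le\gamma$.
5. The winner is in $N'$ and her score is more than $\epsilon/2$ below the highest score in $N'$. By (7), this has probability at most $ne^{-\lambda m\epsilon/2}$. The assumption on $m$ gives $\lambda m\epsilon/2\ge\ln(n/\gamma)$.

If none of these occurs, the winner is $\epsilon$-optimal. □

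## D Proofs of Lemmas

*Proof of Lemma 1.* Let $N=\min\{n,\max\{2,\lfloor e^{m/16}\rfloor\}\}$. There are vectors $u_1,\dots,u_N\in\{-1,1\}^m$ whose pairwise inner products are at most $m/2$. For $N=2$, take opposite vectors. For $N>2$, choose them at random: each pair fails with probability at most $e^{-m/8}$, and $\binom N2e^{-m/8}<1$.

Assign each forecaster a type in $\{1,\dots,N\}$, using every type. Type $j$ has beliefs $p_t=(1+u_{jt})/2$. In world $l$, let $\theta_t=1/2+3\epsilon u_{lt}$. In that world, the accuracy of type $l$ exceeds that of type $j\ne l$ by

$$3\epsilon\big(1-\langle u_j,u_l\rangle/m\big)\ge3\epsilon/2 .$$

So type $l$ must win with probability at least $1-\delta$ in world $l$. In particular, some type $l\ne1$ wins with probability at most $\delta/(N-1)$ in world 1.

The Kullback–Leibler divergence between Bernoulli distributions with means $q$ and $q'$ is at most $(q-q')^2/(q'(1-q'))$. The divergence between worlds $l$ and $1$ is therefore at most $200m\epsilon^2$. The reports are the same in both worlds, so the data processing inequality gives

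$$200m\epsilon^2\ge(1-\delta)\ln\frac{N-1}{\delta}-\ln2\ge\frac12\ln\frac N\delta .$$

The last step uses $N\ge2$ and $\delta\le1/16$.

If $N<n$, then $N\ge e^{m/16}/2$, and so $\ln(N/\delta)>m/16\ge400m\epsilon^2$. This contradicts the last display. Hence $N=n$, and the display is the claimed bound. □

*Proof of Lemma 2.* Fix $j$ and $t$, and write $r=r_{jt}$. Consider $F(z)=\mathbb E_{y\sim r_j}P_j(z,y)$ on the whole cube $[0,1]^T$. Let

$$H(z,y)=\frac{w(z,y)}{\big(1+W_{<j}(y)+w(z,y)\big)^2}>0 .$$

Differentiating (2) gives $\partial P_j/\partial z_t=2\eta\,H(z,y)\,(y_t-z_t)$.

For $v\in\{0,1\}$, let $H_v$ be the expectation of $H(z,y)$ when $y_t$ is set to $v$ and the other outcomes are drawn from $r_j$. Then

$$\frac{\partial F}{\partial z_t}=2\eta\,\big(rH_1+(1-r)H_0\big)\,(\rho-z_t),\qquad\rho=\frac{rH_1}{rH_1+(1-r)H_0}.$$

Flipping $y_t$ changes every weight by a factor in $[e^{-\eta},e^\eta]$, because scores lie in $[0,1]$. The same holds for $1+W_{<j}+w$. Hence $|\ln(H_1/H_0)|\le3\eta$.

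If $r\in\{0,1\}$, then $\rho=r$. Otherwise the log-odds of $\rho$ and $r$ differ by $\ln(H_1/H_0)$, and the logistic function has slope at most $1/4$. In both cases $|\rho-r|\le3\eta/4$, at every $z$.

So $\partial F/\partial z_t<0$ whenever $z_t>r+3\eta/4$. If a grid point has $z_t>r+\eta$, then lowering $z_t$ by one grid step $1/h\le\eta/4$ strictly increases $F$. Such a point is not a maximizer. The case $z_t<r-\eta$ is symmetric.

The statement about scores follows from $|S(z,y)-S(r,y)|\le2|z-r|$. □

*Proof of Lemma 3.* Let $b'\ge b+4\eta$. By Lemma 2, the weight of $j$'s proxy at threshold $b'$ is at most $\exp(\eta k(\sigma_j(T)+2\eta-b'))$. Its weight at threshold $b$ is at least $\exp(\eta k(\sigma_j(T)-2\eta-b))$. The first quantity is at most the second. So the total weight $W$ does not increase, and $1/(1+W)$ does not decrease. □

*Proof of Lemma 4.* By Lemma 2 and the hypothesis, the average score of $j$'s proxy on $T$ is within $3\eta$ of $\sigma_j$.

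If $\sigma_j\le b-4\eta$, her weight is at most $e^{-\eta^2k}$. By (2), her probability of passing is at most her weight. So the first conclusion fails with probability at most $ne^{-\eta^2k}$.

Now let $j$ be the first entrant with $\sigma_j\ge b+4\eta$, if there is one. Her weight is at least $e^{\eta^2k}$. If the second conclusion fails, then neither she nor any earlier entrant passes. This has probability

$$\frac1{1+W_{<j}(y)+w(z_j,y)}\le e^{-\eta^2k}.$$

Adding the two bounds completes the proof. □
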